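# Improved Approximation for Domination in Circle Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A circle graph is the intersection graph of a set of chords of a circle. The minimum dominating set, total dominating set and connected dominating set problems are NP-hard on this class. Since 2000, the best known approximation factors have been $2+\epsilon$ for the first problem and $3+\epsilon$ for the other two.

We break the factor $2$ for all three problems with a deterministic polynomial-time $\frac{23}{12}$-approximation. For vertex weights in a fixed range $[1,M]$ we obtain the factor $2-\frac{1}{4M+11}$. With arbitrary weights, domination in circle graphs is at least as hard to approximate as Vertex Cover.

The algorithm first buys a few chords, after which the undominated chords fall into cells of bounded optimum and every chord meets at most two cells. It then samples a solution for each cell from a linear program. We show that a constant fraction of the chords that are paid for twice can be discarded.

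## 1 Introduction

Let $G=(V,E)$ be a circle graph: $V$ is a set of $n$ chords of a circle, and two chords are adjacent if they cross. The *Minimum Dominating Set* problem (MDS) asks for a smallest set $S\subseteq V$ such that every chord outside $S$ has a neighbor in $S$. In *Minimum Total Dominating Set* (MTDS), the chords of $S$ also need a neighbor in $S$. In *Minimum Connected Dominating Set* (MCDS), $G[S]$ must be connected. We assume that a feasible solution exists, so that $V$ is one.

Damian-Iordache and Pemmaraju [8] gave a $(2+\epsilon)$-approximation for MDS and $(3+\epsilon)$-approximations for MTDS and MCDS. To our knowledge these factors have not been improved, and it has remained open whether any of the three problems admits a factor below $2$. We show that all three do.

**Theorem 1.** *MDS, MTDS and MCDS on circle graphs each admit a deterministic polynomial-time $\frac{23}{12}$-approximation algorithm.*

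The result extends to bounded weights.

**Theorem 2.** *For every fixed $M\ge1$, the versions of MDS, MTDS and MCDS on circle graphs with vertex weights in $[1,M]$ each admit a deterministic polynomial-time $\left(2-\frac1{4M+11}\right)$-approximation algorithm.*

Under the Unique Games Conjecture, no constant factor below $2$ is possible for MDS with arbitrary weights (Appendix C).

Both theorems use the following relaxation. We first buy a small set of chords and partition the chords that remain undominated into *cells*. Each cell $C$ can be dominated by constantly many chords, and each chord lies in the closed neighborhood $N[C]$ of at most two cells. A chord that lies in two such neighborhoods is a *cross chord*. Solving every cell optimally gives the factor $2+\epsilon$, because only cross chords are paid for twice.

A *configuration* of $C$ is a solution for $C$ of bounded size, divided into a set $A$ of private chords and a set $P$ of shared cross chords. The *cell LP* chooses a probability distribution $\mu_C$ on the configurations of each cell:

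$$
\text{minimize}\quad \sum_C \mathbb E_{(A,P)\sim\mu_C}\Big[\,|A|+\tfrac12|P|\,\Big]\quad\text{subject to}
\tag{1}
$$

$$
\Pr_{\mu_C}\big[P\cap N[C']=Y\big]=\Pr_{\mu_{C'}}\big[P\cap N[C]=Y\big]\qquad \forall\, C\neq C',\ \ Y\subseteq N[C]\cap N[C'].
\tag{2}
$$

Sampling every cell independently again pays twice for the shared chords. In return, each cell receives the chords bought by the other cells for free. Seen from one cell, a cross chord is a point on a line, and the chords to be dominated are intervals. A single free point need not make any of the cell's own points superfluous. Two free points that enclose it closely enough do. We prove that this happens with constant probability, unless the cell uses many private chords or has a much cheaper solution. In those cases, solving the cells separately already beats the factor $2$.

The exponent of the running time is a very large constant, which we have not tried to reduce.

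### 1.1 Related Work

Keil [10] proved that MDS, MTDS and MCDS are NP-hard on circle graphs and asked for approximation algorithms. Damian-Iordache and Pemmaraju gave the first constant factors [7], followed by the factors $2+\epsilon$ and $3+\epsilon$ [8]. They later showed that MDS is APX-hard [6]. Bousquet et al. [4] showed that all three problems are W[1]-hard in the solution size. Bandyapadhyay et al. [3] transferred the known bounds for MDS to a class of L-shaped curves crossing a line. Recently, Abu-Affash, Carmi and Mitchell [1] gave a PTAS for MDS on bipartite circle graphs.

Several of our techniques come from tree augmentation. Adjiashvili [2] introduced the scheme of cutting an instance, at a small loss, into parts of bounded optimum. He also introduced the distinction between links inside a part and links across two parts, and the use of the better of two roundings. Grandoni, Kalaitzis and Zenklusen [9] used an LP with a distribution on the solutions of each part, sampled the parts independently, and then reduced the number of cross links. Consistent local distributions also underlie the $1.49$-approximation of Cohen-Addad et al. [5] for weighted tree augmentation. Circle graphs appear in the work of Traub and Zenklusen [13] on weighted connectivity augmentation.

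In those problems the sets to be covered form a laminar or a crossing family. Here they form an arbitrary family of intervals, and we know of no reduction to those settings. Our new ingredients are the decomposition of circle graphs (Lemmas 6 and 8) and the replacement argument (Lemmas 5, 12 and 13).

## 2 Preliminaries

A chord model with distinct endpoints can be computed from a circle graph in polynomial time [12], and we fix one. For $S\subseteq V$, the set $N[S]$ consists of $S$ and its neighbors, and $N(S)=N[S]\setminus S$. Distances are measured in $G$, and $S$ is *connected* if $G[S]$ is.

We treat the three problems together. A set $Q$ *dominates* a chord $d$ if $d\in N[Q]$, except in MTDS, where $d$ must have a neighbor in $Q$. We write $\mathrm{OPT}$ for the optimal value. The proofs of Lemmas 5 and 8 are in Appendix B.

**Connected sets of chords.** The endpoints of a nonempty set $K$ of chords cut the circle into open arcs, the *arcs of $K$*.

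**Lemma 3.** *Let $K$ be a nonempty connected set.*

1. *Two points in different arcs of $K$ are separated by some chord of $K$.*
2. *A connected set disjoint from $N[K]$ has all its endpoints in one arc of $K$.*

*Proof.* Suppose that no chord of $K$ separates $u$ and $v$. Then each chord of $K$ has both endpoints in one of the two arcs between $u$ and $v$. As $K$ is connected, this is the same arc for all its chords, so $u$ and $v$ lie in one arc of $K$. This proves the first claim. It implies that a chord outside $N[K]$ has both endpoints in one arc of $K$. Chords in different arcs do not cross, which gives the second claim. ∎

**Faces and anchors.** Let $X\subseteq V$. Two points of the circle that are not endpoints of $X$ lie in the same *face of $X$* if no chord of $X$ separates them. Adding chords to $X$ refines the faces. A chord outside $N[X]$ has both endpoints in one face, and two crossing chords outside $N[X]$ lie in the same face.

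We call $X$ *sparse* if it is nonempty and the components of $G[X]$ have pairwise distance at least $7$. These components are the *anchors*. Every $\ell\in N(X)$ is adjacent to exactly one anchor $K(\ell)$.

For each anchor $K$, cut the circle at one endpoint of $K$ and identify the rest with the real line. A chord $d\notin K$ then spans a closed interval $I_K(d)$.

**Lemma 4.** *Let $X$ be sparse, let $K$ be an anchor, and let $\ell\in N(K)$ and $d\notin N[X]$. The endpoints of $\ell$ lie in different faces. The chord $\ell$ crosses $d$ if and only if $I_K(d)$ contains an endpoint of $\ell$, and such an endpoint lies in the face of $d$.*

*Proof.* A chord of $K$ separates the endpoints of $\ell$, so they lie in different faces and in different arcs of $K$. By Lemma 3, $I_K(d)$ lies in one arc of $K$. Thus it contains at most one endpoint of $\ell$, which gives the equivalence.

Let $u\in I_K(d)$ be an endpoint of $\ell$, and suppose that $c\in X$ separates $u$ from the endpoints of $d$. Since $c$ does not cross $d$, both its endpoints lie in $I_K(d)$, one on each side of $u$. Hence $c\notin K$ and $c$ crosses $\ell$, contradicting sparsity. ∎

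**A probabilistic inequality.** The rounding relies on the following bound.

**Lemma 5.** *Let $\pi\in[0,1]$, let $\mathcal J$ be a finite set, and let $\lambda,\rho:[0,\pi)\to\mathcal J$ be step functions. Draw $t_i\in[0,1)$ uniformly and independently for each $i\in\mathcal J$. Call $i$ a left index if $t_i<\pi$ and $\lambda(t_i)=i$, and a right index if $t_i<\pi$ and $\rho(t_i)=i$. With probability at least*

$$
0.186-0.368\,(1-\pi)
$$

*there are a left index $i$ and a right index $j$, possibly equal, with $t_j\le t_i$.*

## 3 A Rounding Algorithm for Domination (Proof of Theorem 1)

Fix an integer $k\ge 6$. Given a feasible solution $D$ with $|D|\ge k$, we compute a feasible solution of size at most $1.915\,\mathrm{OPT}+75|D|/k$. The first phase uses $D$ to construct the cells, and the second phase rounds the cell LP. Repeating the procedure proves the theorem.

### 3.1 Phase One: Decomposition

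#### 3.1.1 Constructing the Cells

**Lemma 6.** *In polynomial time one can compute a sparse set $X$ with $|X|\le 24|D|/k$ and a partition of $V\setminus N[X]$ into cells such that:*

1. *every cell lies in one face of $X$, and no edge joins two different cells;*
2. *every chord lies in $N[C]$ for at most two cells $C$;*
3. *$|D\cap N[C]|\le k^2$ for every cell $C$.*

*Proof.* Call the $2|D|$ endpoints of $D$ *marks*, and let $m(F)$ be the number of marks in a face $F$. Initially $X$ consists of one arbitrary chord. We enlarge it in three steps.

*Step 1: balanced cuts.* While some chord has at least $k$ marks of one and the same face on each of its two open sides, add that chord to $X$. The potential $\sum_F\max\{0,m(F)-k\}$ is initially at most $2|D|$. Splitting a face never increases it, and splitting the chosen face decreases it by at least $k$. So at most $2|D|/k$ chords are added. Let $X_1$ be the resulting set.

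*Step 2: sectors.* Consider each face $F$ of $X_1$ with $m(F)>k^2$. Every chord $\ell$ has exactly one open side with fewer than $k$ marks of $F$. The closure of this side is the *short arc* $\operatorname{arc}_F(\ell)$. It contains at most $k+1$ marks of $F$.

Going around the circle, select every $3k$-th mark of $F$. This gives $z_1,\dots,z_r$ with $r=\lfloor m(F)/(3k)\rfloor\ge2$. Strictly between consecutive selected marks there are at least $3k-1$ and at most $6k$ marks of $F$.

Each $z_j$ is an endpoint of a chord, so it lies in some short arc. Let $T_j=\operatorname{arc}_F(c_j)$ be an inclusion-maximal short arc containing $z_j$, and add $c_j$ to $X$. Over all faces this adds at most $2|D|/(3k)$ chords.

Two short arcs together contain at most $2k+2$ marks of $F$, so the arcs $T_j$ are pairwise disjoint. The $r$ open arcs between them are the *sectors* of $F$. Each sector contains at most $6k$ marks of $F$. Moreover,

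$$
\text{no short arc meets two sectors of }F,
\tag{3}
$$

because such an arc would properly contain some $T_j$.

*Step 3: making $X$ sparse.* Now $|X|\le 1+2|D|/k+2|D|/(3k)\le4|D|/k$. While two components of $G[X]$ are at distance at most $6$, add the inner vertices of a shortest path between them. Each round adds at most five chords and reduces the number of components. At the end $X$ is sparse and $|X|\le24|D|/k$.

*The cells.* Let $F'$ be a face of the final set $X$. If $m(F')\le k^2$, the chords of $V\setminus N[X]$ in $F'$ form one cell.

Otherwise we call $F'$ *split*. It lies in a face $F$ treated in Step 2. It also lies on one side of each $c_j$, and it has too many marks to lie in $T_j$. Thus $F'$ is contained in the union of the sectors of $F$. By (3), every chord of $V\setminus N[X]$ in $F'$ has both endpoints in one sector. We form one cell from these chords for each sector. Empty cells are discarded.

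By Lemma 4 and the remarks on faces preceding it, every $\ell\in N[C]$ has an endpoint in the face of $C$. If that face is split, then $\operatorname{arc}_F(\ell)$ contains an endpoint of a chord of $C$. By (3), it meets the sector of $C$ and no other sector.

Hence $\ell$ belongs to $N[C]$ for at most one cell in each face, and for at most two cells in total. Adjacent chords outside $N[X]$ share a face, and therefore share a cell.

Finally, each chord of $D\cap N[C]$ has a mark in the face of $C$. If the face is split, this mark is in the sector of $C$. So $|D\cap N[C]|$ is at most $k^2$ in an unsplit face, and at most $6k\le k^2$ in a split face. ∎

#### 3.1.2 Local Solutions

**Definition 7.** A *local solution* for a cell $C$ is a set $Q\subseteq N[C]$ that dominates every chord of $C$. For MCDS we also require:

- **(L1)** Every chord of $Q$ is connected to $X$ in $G[X\cup Q]$.
- **(L2)** Any two anchors that are connected in $G[X\cup(D\cap N[C])]$ are connected in $G[X\cup Q]$.

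For MTDS, let $X^+$ consist of $X$ and one neighbor of each chord of $X$. For the other two problems let $X^+=X$. In all cases $|X^+|\le48|D|/k$.

**Lemma 8.**

1. *For every cell $C$, the set $D\cap N[C]$ is a local solution.*
2. *If $Q_C$ is a local solution for each cell $C$, then $X^+\cup\bigcup_C Q_C$ is feasible.*
3. *Let $O$ be feasible. The cells $C$ for which $O\cap N[C]$ is not a local solution satisfy $\sum_C|D\cap N[C]|\le12|D|/k$.*

For MDS and MTDS the lemma follows directly from the definitions, and no cell is exceptional in part 3.

A *cross chord of $C$* is a chord in $N[C]\cap N[C']$ for some cell $C'\neq C$, which we call its *other cell*. As no edge joins two cells, all cross chords lie in $N(X)$.

A *configuration* of $C$ is a pair $(A,P)$ of disjoint sets such that $P$ consists of cross chords of $C$ and $A\cup P$ is a local solution with at most $k^3$ chords. The set $A$ may also contain cross chords. Only sets $Y$ with $|Y|\le k^3$ matter in (2), so the cell LP has size $n^{O(k^3)}$.

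**Lemma 9.** *The value of the cell LP is at most $\mathrm{OPT}+14|D|/k$.*

*Proof.* Let $O$ be an optimal solution. Call $C$ *regular* if $O\cap N[C]$ is a local solution with at most $k^3$ chords. At most $2|O|/k^3\le 2|D|/k^3$ cells have $|O\cap N[C]|>k^3$. By Lemmas 6 and 8, the irregular cells therefore satisfy

$$
\sum_C|D\cap N[C]|\le 2|D|/k+12|D|/k .
$$

Give each irregular cell the configuration $(D\cap N[C],\emptyset)$. For a regular cell, let $P$ consist of the cross chords in $O\cap N[C]$ whose other cell is regular, and let $A$ be the rest of $O\cap N[C]$. These configurations satisfy (2). Each chord of $O$ contributes at most $1$ in total to the cost of the regular cells. ∎

### 3.2 Phase Two: Rounding

Let $(\mu_C)$ be an optimal solution of the cell LP, and put

$$
\alpha=\sum_C\mathbb E_{\mu_C}|A|,\qquad \beta=\sum_C\mathbb E_{\mu_C}|P| .
$$

The LP value is $\alpha+\beta/2$. Each of the next two procedures produces a local solution for every cell. Its *cost* is the size of their union.

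#### 3.2.1 First Procedure: Separate Optimal Solutions

Let $\gamma_C$ be the minimum size of a local solution for $C$. Since $\gamma_C\le k^2$, such a solution can be found by enumeration. Taking one for each cell costs at most

$$
\gamma=\sum_C\gamma_C\le\alpha+\beta .
$$

#### 3.2.2 Second Procedure: Sampling and Deleting

Fix a cell $C$. For a cross chord $\ell$ of $C$, let $x(\ell)$ be its endpoint in the face of $C$. By Lemma 4, $\ell$ crosses $d\in C$ exactly when $x(\ell)\in I_{K(\ell)}(d)$. By sparsity, all cross chords adjacent to a given $d$ have the same anchor.

**Definition 10.** A set $P$ of cross chords of $C$ *replaces* a cross chord $\ell$ of $C$ if every neighbor of $\ell$ in $C$ has a neighbor in $P$.

For an anchor $K$, the points $x(\ell')$ with $\ell'\in P\cap N(K)$ cut the line of $K$ into intervals $[p,p')$, where the two outermost ends are $\pm\infty$. We call these intervals the *$K$-gaps of $P$*. The *gap of $P$ at $\ell$* is the $K(\ell)$-gap $[p,p')$ containing $x(\ell)$. The observations above give

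$$
P\text{ replaces }\ell\iff\text{no }d\in C\text{ satisfies }x(\ell)\in I_{K(\ell)}(d)\subseteq(p,p').
\tag{4}
$$

Replacement also preserves connectivity.

**Lemma 11.** *Let $A\subseteq N[C]$, and let $P,P'$ be sets of cross chords of $C$.*

1. *Suppose that every chord of $A\cap C$ with a neighbor in $P$ has a neighbor in $P'$. Then any two vertices of $X\cup A$ that are connected in $G[X\cup A\cup P]$ are connected in $G[X\cup A\cup P']$.*
2. *If $A\cup P$ is a local solution and $P'$ replaces every chord of $P$, then $A\cup P'$ is a local solution.*

*Proof.* Take a path between the two vertices, and consider a maximal subpath in $P\setminus A$. By sparsity, all its chords have the same anchor $K$. Let $v\in X\cup A$ be the vertex just before or just after this subpath.

If $v\in N[X]$, then $v\in N[K]$ by sparsity. Otherwise $v\in A\cap C$, so $v$ has a neighbor in $P'$, and the anchor of that neighbor is $K$. In both cases $v$ is connected to $K$ in $G[X\cup A\cup P']$. The subpath can thus be rerouted through $K$, which proves part 1.

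In part 2, domination follows from Definition 10. Conditions (L1) and (L2) follow from part 1 and from $P'\subseteq N(X)$. ∎

The next lemma shows that a configuration with few private chords replaces most shared chords of any nearly optimal configuration.

**Lemma 12.** *Let $(A_0,P_0)$ and $(A,P)$ be configurations of $C$, and let $B$ be the set of chords of $P_0$ that $P$ does not replace. Then*

$$
|B|\le 5|A|+|A_0|+|P_0|-\gamma_C .
$$

*Proof.* Call a $K$-gap of $P$ *occupied* if it contains an endpoint of a chord of $A$ whose distance from $K$ is at most $3$. A chord is within distance $3$ of at most one anchor. Over all anchors, there are thus at most $2|A|$ occupied gaps. Let $P^-$ consist of the chords of $P$ that give the ends of these gaps. Then $|P^-|\le4|A|$.

We claim that $A\cup P^-$ dominates every neighbor in $C$ of every $\ell\in B$. Let $K=K(\ell)$, and let $[p,p')$ be the gap of $P$ at $\ell$. By (4), $\ell$ has a neighbor $d_0\in C$ with $I_K(d_0)\subseteq(p,p')$. This chord has no neighbor in $P$, so it is dominated by a chord of $A$. That chord is within distance $3$ of $K$ and has an endpoint in $I_K(d_0)$. Hence the gap is occupied.

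Now let $d\in C$ be any neighbor of $\ell$. If $I_K(d)$ contains $p$ or $p'$, then $d$ has a neighbor in $P^-$. Otherwise $d$ has no neighbor in $P$, so $A$ dominates it. This proves the claim, and it follows that

$$
Q=A_0\cup(P_0\setminus B)\cup A\cup P^-
$$

dominates $C$.

For MCDS we also check (L1) and (L2). Suppose that $d\in A\cap C$ has a neighbor in $P$, with anchor $K$. The $K$-gap containing the left endpoint of $d$ is occupied, and its right end lies in $I_K(d)$. So $d$ has a neighbor in $P^-$. By Lemma 11(1), the set $A\cup P^-$ satisfies (L1) and (L2). In particular, $Q$ satisfies (L2).

Chords of $Q\setminus C$ are adjacent to $X$, so it remains to check (L1) for a chord of $A_0\cap C$. Follow a path from it to $X$ in $G[X\cup A_0\cup P_0]$, and let $\ell$ be the first vertex outside $C$. If $\ell\notin B$, then $\ell\in Q\cap N(X)$. If $\ell\in B$, then by the claim its predecessor is dominated by $A\cup P^-$. In both cases the chord is connected to $X$ in $G[X\cup Q]$.

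Thus $Q$ is a local solution, and $\gamma_C\le|Q|\le|A_0|+|P_0|-|B|+5|A|$. ∎

The second procedure draws $(A_C,P_C)\sim\mu_C$ independently for all cells. The set of chords that $C$ receives from the other cells is

$$
W_C=\bigcup_{C'\ne C}\big(P_{C'}\cap N[C]\big).
$$

Let $\pi_C(\ell)$ be the probability that $P$ replaces $\ell$ when $(A,P)\sim\mu_C$. The set $W_C$ need not be distributed like $P$, since it combines parts of many independent samples. Nevertheless, the following bound holds.

**Lemma 13.** *For every cross chord $\ell$ of $C$,*

$$
\Pr[W_C\text{ replaces }\ell]\ge0.186-0.368\,(1-\pi_C(\ell)).
$$

*Proof.* Write $\pi=\pi_C(\ell)$. Partition $[0,1)$ into intervals, one of length $\mu_C(A,P)$ for each configuration. Place first the configurations in which $P$ replaces $\ell$, in nondecreasing order of the left end of their gap at $\ell$. Let $P(t)$ be the shared set placed at $t$, and let $[p(t),p'(t))$ be its gap at $\ell$.

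Let $\mathcal J$ consist of the cells other than $C$ and a symbol $*$. For $t<\pi$, let $\lambda(t)$ be the other cell of the chord that gives $p(t)$, and let $\rho(t)$ be the other cell of the chord that gives $p'(t)$. An infinite end gets the label $*$.

Draw the $t_i$ as in Lemma 5. By (2) and independence, the set

$$
W=\bigcup_{C'\neq C}\big(P(t_{C'})\cap N[C']\big)
$$

has the same distribution as $W_C$.

Suppose that $i$ is a left index, $j$ is a right index, and $t_j\le t_i$. Each of $p(t_i)$ and $p'(t_j)$ is then infinite or is given by a chord of $W$ with anchor $K(\ell)$. Moreover,

$$
p(t_j)\le p(t_i)\le x(\ell)<p'(t_j).
$$

So the gap of $W$ at $\ell$ is contained in the gap of $P(t_j)$ at $\ell$. Since $P(t_j)$ replaces $\ell$, so does $W$, by (4). Lemma 5 now gives the bound. ∎

**Lemma 14.** *In deterministic polynomial time one can compute local solutions for all cells with cost at most*

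$$
1.552\,\alpha+1.0455\,\beta-0.092\,\gamma .
$$

*Proof.* Call a pair $(C,\ell)$ with $\ell\in P_C$ a *copy*. It is *redundant* if $W_C$ replaces $\ell$ in $C$. Let $Z$ be the number of redundant copies, and put $y_{C,\ell}=\Pr[\ell\in P_C]$.

Apply Lemma 12 to two independent samples of $\mu_C$, take expectations, and sum over the cells. This gives

$$
\sum_{C,\ell}y_{C,\ell}\,(1-\pi_C(\ell))\le 5\alpha+\alpha+\beta-\gamma .
$$

The sets $W_C$ and $P_C$ are independent, and $\sum_{C,\ell}y_{C,\ell}=\beta$. By Lemma 13,

$$
\mathbb E[Z]\ge0.186\,\beta-0.368\,(6\alpha+\beta-\gamma).
\tag{5}
$$

Redundant copies may depend on each other, so we cannot delete them all. Color each cell red or blue, uniformly and independently. Delete a redundant copy $(C,\ell)$ if $C$ is red and the other cell of $\ell$ is blue. Each redundant copy is deleted with probability $\frac14$.

A blue cell keeps its local solution $A_C\cup P_C$. For a red cell $C$, none of the copies that form $W_C$ is deleted. Let $P'$ consist of $W_C$ and the chords of the surviving copies of $C$. Then $P'$ replaces every chord of $P_C$, so $A_C\cup P'$ is a local solution by Lemma 11(2).

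These local solutions use only the sets $A_C$ and the surviving copies. By (5), their expected cost is at most

$$
\alpha+\beta-\tfrac14\mathbb E[Z]\le1.552\,\alpha+1.0455\,\beta-0.092\,\gamma .
$$

Appendix A removes the randomness. ∎

### 3.3 The Overall Algorithm

Given $D$, we compute the decomposition, solve the cell LP, and run both procedures. Let $S$ be the union of $X^+$ and the cheaper of the two families of local solutions. By Lemma 8, $S$ is feasible.

*Proof of Theorem 1.* Let $\kappa$ be the smaller of the two costs. Adding $0.092$ times the bound $\kappa\le\gamma$ to the bound of Lemma 14 gives

$$
1.092\,\kappa\le1.552\,\alpha+1.0455\,\beta\le2.091\,(\alpha+\beta/2).
$$

Hence $\kappa\le1.915\,(\alpha+\beta/2)$. By Lemma 9,

$$
|S|\le1.915\Big(\mathrm{OPT}+\frac{14|D|}k\Big)+\frac{48|D|}k\le1.915\,\mathrm{OPT}+\frac{75|D|}k .
\tag{6}
$$

Set $k=10^5$ and start with $D=V$. If $|D|<k$, find an optimal solution by enumeration. Otherwise compute $S$. If $|S|<|D|$, replace $D$ by $S$ and repeat; if not, return $D$.

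There are at most $n$ rounds, each taking polynomial time. When $D$ is returned we have $|D|\le|S|$, so (6) yields

$$
|D|\le\frac{1.915}{1-75/k}\,\mathrm{OPT}\le\frac{23}{12}\,\mathrm{OPT}.\qquad∎
$$

## A Derandomizing the Rounding

We apply the method of conditional expectations to $\sum_C(|A_C|+|P_C|)-Z/4$, fixing the configurations one cell at a time. The cells stay independent under this conditioning. It therefore suffices to compute the conditional probability that $W_C$ replaces $\ell$. By (4), this event depends only on the gap of $W_C$ at $\ell$.

For an interval $I$ on the line of $K(\ell)$, let $v(I)$ be the conditional probability that $I$ contains no point $x(\ell')$ with $\ell'\in W_C\cap N(K(\ell))$. It is a product of one explicit factor for each cell $C'\neq C$. For $p\le x(\ell)<p'$, the gap equals $[p,p')$ with probability

$$
v\big((p,p')\big)-v\big([p,p')\big)-v\big((p,p']\big)+v\big([p,p']\big),
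$$

where $\pm\infty$ count as points that are always present. There are $O(n^2)$ possible gaps, so the conditional expectation can be computed in polynomial time.

Once the configurations are fixed, each deletion depends on the colors of two cells. A second application of conditional expectations finds a coloring that deletes at least $Z/4$ copies.

## B Omitted Proofs

### B.1 Proof of Lemma 5

Write $|\cdot|$ for Lebesgue measure. Put $L_i=|\lambda^{-1}(i)|$, $R_i=|\rho^{-1}(i)|$, $q_L=\sum_iL_i^2$ and $q_R=\sum_iR_i^2$. For $t\in[0,\pi)$ let

$$
u_i(t)=\big|\{t'<t:\rho(t')=i\}\big|+\big|\{t'>t:\lambda(t')=i\}\big| .
$$

Then $\sum_iL_i=\sum_iR_i=\sum_iu_i(t)=\pi$. Let $\Theta=\{t:\lambda(t)\ne\rho(t)\}$, and let $f$ be the probability that the desired indices do not exist.

In that event, either there is no right index, or the smallest value drawn by a right index is some $t\in\Theta$. In the second case the value $t$ is drawn by $\rho(t)$. Furthermore, no other index is right with a value below $t$ or left with a value above $t$. Therefore

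$$
f\le\prod_i(1-R_i)+\int_\Theta\ \prod_{i\ne\rho(t)}(1-u_i(t))\,dt .
$$

Considering the largest value drawn by a left index gives, in the same way,

$$
f\le\prod_i(1-L_i)+\int_\Theta\ \prod_{i\ne\lambda(t)}(1-u_i(t))\,dt .
$$

For $t\in\Theta$ put $\sigma(t)=u_{\lambda(t)}(t)+u_{\rho(t)}(t)\in[0,1]$. The average of the two integrands is

$$
\Big(1-\frac{\sigma}2\Big)\prod_{i\notin\{\lambda(t),\rho(t)\}}(1-u_i(t))\le\Big(1-\frac\sigma2\Big)e^{\sigma-\pi}.
$$

Hence

$$
f\le\frac12\prod_i(1-L_i)+\frac12\prod_i(1-R_i)+e^{-\pi}\int_\Theta\Big(1-\frac\sigma2\Big)e^\sigma\,dt .
\tag{7}
$$

*The products.* We claim that $\prod_i(1-L_i)\le e^{-\pi}(1-q_L/2)$. This is clear if some $L_i=1$, so assume otherwise. Apply Jensen's inequality to the random variable that equals $L_i$ with probability $L_i$, and $0$ with the remaining probability. It gives $\sum_iL_i^{r+1}\ge q_L^r$ for $r\ge1$. Since $r+1\le r2^r$,

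$$
\pi+\sum_i\ln(1-L_i)=-\sum_{r\ge1}\frac{\sum_iL_i^{r+1}}{r+1}\le-\sum_{r\ge1}\frac{q_L^r}{r2^r}=\ln\Big(1-\frac{q_L}2\Big).
$$

This proves the claim. The same bound holds with $R_i$ and $q_R$.

*The integral.* The function $h(\sigma)=(1-\sigma/2)e^\sigma-\sigma/6$ is concave on $[0,1]$, as $h''(\sigma)=-\sigma e^\sigma/2$. It satisfies $h(6/7)<1.204$ and $|h'(6/7)|<0.002$. Thus $h\le1.21$ on $[0,1]$.

Over $\rho^{-1}(i)$, the first term of $u_i$ integrates to $R_i^2/2$, and the second to at most $L_iR_i$. The symmetric statement holds over $\lambda^{-1}(i)$. So

$$
\int_\Theta\sigma\,dt\le\sum_i\Big(\frac{L_i^2+R_i^2}2+2L_iR_i\Big)\le\frac32(q_L+q_R).
$$

The integral in (7) is therefore at most $1.21\pi+(q_L+q_R)/4$.

When these bounds are inserted in (7), the terms with $q_L$ and $q_R$ cancel. We obtain

$$
1-f\ge\psi(\pi):=1-e^{-\pi}(1+1.21\pi).
$$

On $[0,1]$ we have $\psi''(\pi)=e^{-\pi}(1.42-1.21\pi)>0$, so $\psi$ lies above its tangent at $1$. The lemma follows from $\psi(1)=1-2.21/e>0.186$ and $\psi'(1)=1/e<0.368$. ∎

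### B.2 Proof of Lemma 8

For MDS and MTDS, any feasible set $S$ dominates $C$ using only $S\cap N[C]$, and $X^+$ dominates $N[X]$. This proves all three parts for these problems.

For MCDS, let $\Gamma$ be the bipartite graph on anchors and cells in which $K$ and $C$ are adjacent if their distance in $G$ is $2$. We first show that $\Gamma$ is nearly a forest.

**Lemma 15.** *The cells on any cycle of $\Gamma$ lie in a single split face, and each split face gives at most one cycle.*

*Proof.* For an anchor $K$, let $N^2[K]$ be the connected set of chords within distance $2$ of $K$. For different anchors, these sets are disjoint and nonadjacent.

Let $K$ lie on a cycle, between the cells $C$ and $C'$. By Lemma 3, each face lies in one arc of $K$, and so does $N^2[K']$ for each anchor $K'\neq K$. Following the rest of the cycle shows that $C$ and $C'$ lie in the same arc $J$ of $K$.

Choose $\ell,\ell'\in N(K)$ with neighbors in $C$ and $C'$, respectively. By Lemma 4, they have endpoints $u,u'\in J$ in the faces of $C$ and $C'$. Their other endpoints lie outside $J$.

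Suppose that $c\in X$ separates $u$ and $u'$. Then $c$ has an endpoint in $J$. So $c\notin K$, and both its endpoints lie in $J$ by Lemma 3. But then $c$ crosses $\ell$ or $\ell'$, contradicting sparsity. Thus $C$ and $C'$ lie in the same face. Consequently all cells of the cycle lie in one face, and this face is split.

Now let $F'$ be a split face with cells $C_1,\dots,C_s$ in circular order, where $s\ge2$. Let $F\supseteq F'$ be the corresponding face of $X_1$. Let $J_i$ be the smallest closed subarc of the sector of $C_i$ that contains all endpoints of $C_i$. Call the $s$ open arcs between consecutive arcs $J_i$ *spaces*.

Suppose that an anchor $K$ is adjacent in $\Gamma$ to at least two of these cells. Let $H$ be the complement of the arc of $K$ that contains $F'$. The arc $H$ contains all endpoints of $K$ and no endpoint of any $C_i$.

If $\ell\in N(K)$ has a neighbor in $C_i$, then $\operatorname{arc}_F(\ell)$ meets $H$ and contains an endpoint of $C_i$. By (3), it contains no endpoint of another cell of $F'$. So $C_i$ is the first cell of $F'$ met when walking from $H$ in one of the two directions. It follows that $H$ lies in a space, and that the neighbors of $K$ among $C_1,\dots,C_s$ are exactly the two cells bordering this space.

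Two such anchors $K,K'$ cannot lie in the same space. Otherwise both $N^2[K]$ and $N^2[K']$ would have endpoints in three disjoint arcs, namely the space and the two bordering arcs $J_i$. A single arc of $N^2[K]$ cannot meet all three, which contradicts Lemma 3(2).

Hence the cells of $F'$ and the anchors adjacent to at least two of them form a subgraph of one cycle. ∎

Let $S$ be any connected dominating set, so that $G[X\cup S]$ is connected. A path from a chord of $S\cap C$ to $X$ stays in $C$ until it reaches a chord of $S\cap N[C]\cap N(X)$. Thus $S\cap N[C]$ satisfies (L1), and it also dominates $C$. Taking $S=D$ proves part 1.

Next consider a path in $G[X\cup S]$ between two anchors. Consecutive vertices in $N[X]$ lie in $N[K]$ for the same anchor $K$. Each maximal subpath outside $N[X]$ lies in one cell $C$, and the vertices just before and after it lie in $S\cap N[C]$. Therefore:

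> $(\dagger)$ The relations "connected in $G[X\cup(S\cap N[C])]$", taken over all cells $C$, together connect all anchors.

With $S=D$, condition (L2) shows that any family of local solutions connects all anchors. Condition (L1) connects all their chords to the anchors. This proves part 2.

For part 3, take $S=O$. If two distinct anchors are connected in $G[X\cup Q]$ for some $Q\subseteq N[C]$, then both are neighbors of $C$ in $\Gamma$. Every cell has a neighbor in $\Gamma$, because $G$ is connected.

Partition the neighbors of $C$ into classes according to connectivity in $G[X\cup(O\cap N[C])]$. If there is only one class, then $O\cap N[C]$ satisfies (L2) and is a local solution. Call the remaining cells *bad*, and let $b$ be their number.

Replace each cell of $\Gamma$ by one node per class, adjacent to the anchors of that class. By $(\dagger)$ the new graph is connected, and hence so is $\Gamma$. The new graph has the same number of edges as $\Gamma$ and at least $b$ more nodes. Thus

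$$
b\le|E(\Gamma)|-|V(\Gamma)|+1 .
$$

The right-hand side is at most the number of cycles of $\Gamma$. There are at most $2|D|/k^2$ split faces, so Lemma 15 gives $b\le2|D|/k^2$.

Every bad cell lies on a cycle of $\Gamma$, since otherwise replacing it by several nodes would disconnect the graph. It therefore lies in a split face, and the proof of Lemma 6 shows that $|D\cap N[C]|\le6k$. The sum over all bad cells is at most $6k\cdot2|D|/k^2=12|D|/k$. ∎

## C Bounded Weights (Proof of Theorem 2)

*Proof of Theorem 2.* Let $w:V\to[1,M]$ be the weights. We keep the decomposition and the configurations unchanged. We use weight in place of cardinality in the LP objective, in the costs, and in $\alpha$, $\beta$, $\gamma$ and $Z$. A minimum-weight local solution has at most $Mk^2$ chords, so it can still be found by enumeration.

Both $D$ and an optimal solution have at most $w(D)$ chords. Hence $w(X^+)\le48Mw(D)/k$, and the proof of Lemma 9 bounds the LP value $\Lambda=\alpha+\beta/2$ by $\mathrm{OPT}+14Mw(D)/k$.

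In Lemma 12 we now have $w(P^-)\le4Mw(A)$, so the term $5|A|$ becomes $(1+4M)w(A)$. Lemma 13 does not involve weights. Consequently the cost of the second procedure is at most

$$
\alpha+\beta-0.0465\,\beta+0.092\big((2+4M)\alpha+\beta-\gamma\big)=2.091\,\Lambda+(0.368M-0.907)\,\alpha-0.092\,\gamma .
$$

From $\gamma\le\alpha+\beta$ we get $0\le\alpha\le2\Lambda-\gamma$. The middle term is thus at most $(0.368M-0.092)(2\Lambda-\gamma)$, and the cost is at most $(1.907+0.736M)\Lambda-0.368M\gamma$. Combining this with the first procedure gives

$$
\kappa\le\theta\Lambda,\qquad\text{where}\quad\theta=2-\frac{0.093}{1+0.368M}<2-\frac1{4M+11}.
$$

Hence $w(S)\le\theta\,\mathrm{OPT}+76Mw(D)/k$.

We iterate as before, replacing $D$ by $S$ only if $w(S)\le(1-1/k)w(D)$. This takes $O(k\log(Mn))$ rounds. If $|D|<k$ at some point, an optimal solution has at most $Mk$ chords and is found by enumeration. Otherwise the final set satisfies

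$$
\Big(1-\frac{76M+1}k\Big)\,w(D)\le\theta\,\mathrm{OPT}.
$$

A sufficiently large constant $k=k(M)$ gives the theorem. ∎

Finally, we show that some restriction on the weights is needed.

**Proposition 16.** *A polynomial-time $r$-approximation for minimum-weight dominating set in circle graphs with arbitrary nonnegative weights gives a polynomial-time $r$-approximation for Vertex Cover.*

*Proof.* Given a graph with $\nu$ vertices, choose pairwise disjoint closed arcs, one for each vertex $v$. Join the ends of the arc of $v$ by a chord $a_v$ of weight $1$, and add a short chord $b_v$ of weight $0$ that crosses only $a_v$. For each edge $uv$, add a chord of weight $\nu+1$ from the interior of the arc of $u$ to the interior of the arc of $v$.

The chords $b_v$ dominate all chords $a_v$ and $b_v$ at no cost. Among the chords of weight at most $1$, the chord of $uv$ crosses exactly $a_u$ and $a_v$. So every vertex cover gives a dominating set whose weight equals its size, and every dominating set of weight at most $\nu$ gives a vertex cover whose size equals its weight. For a heavier dominating set, return all $\nu$ vertices. ∎

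Assuming the Unique Games Conjecture, Vertex Cover is NP-hard to approximate within $2-\epsilon$ for every fixed $\epsilon>0$ [11]. By Proposition 16, the same holds for weighted MDS on circle graphs.
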